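\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathfrak M}
\newcommand{\LL}{\mathfrak L}
\newcommand{\D}{\mathrm M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\Bil}{{\cal L}^2_{w^*}(\M,\mathbb C)}

\begin{document}
\title{Connes-amenability and normal, virtual diagonals\\ for measure algebras of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
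\maketitle

\begin{abstract}
The measure algebra $M(\G)$ of a locally compact quantum group $\G$ is shown to be Connes-amenable precisely when $L^1(\G)$ is amenable, and operator Connes-amenable precisely when $L^1(\G)$ is operator amenable. Connes-amenability of $M(\G)$ is further equivalent to that of the universal measure algebra, to the existence of a normal, virtual diagonal, and to $\G$ being amenable with $L^\infty(\G)$ subhomogeneous.
\end{abstract}

\section*{Introduction}

By a theorem of B.~E.~Johnson (\cite{Joh1}), amenability of a locally compact group $G$ is detected by the Banach algebra $L^1(G)$. V.~Runde showed in \cite{Run2} that it is also detected by the measure algebra, once the $w^*$-topology is taken into account: $M(G)$ is Connes-amenable exactly when $G$, or equivalently $L^1(G)$, is amenable. In \cite{Run3} he added that $M(G)$ then has a normal, virtual diagonal.

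There are two parallel theories for group duals. In the category of Banach spaces, both amenability of the Fourier algebra $A(G)$ (\cite{FR}) and Connes-amenability of the Fourier--Stieltjes algebra $B(G)$ (\cite{RU}) mean that $G$ has an abelian subgroup of finite index. In the category of operator spaces, both amenability of $A(G)$ (\cite{Rua}) and Connes-amenability of the reduced algebra $B_r(G)$ (\cite{RS}) mean that $G$ is amenable. The full algebra is then an exception: $B(\mathbb F_2)$ is operator Connes-amenable (\cite{RS}; see \cite{RSW} for recent progress).

All these are convolution algebras of locally compact quantum groups (\cite{KV}). Such an object $\G$ has a group algebra $L^1(\G)$, a measure algebra $M(\G)$, and a universal measure algebra $M^u(\G)$. For the dual of $G$ they are $A(G)$, $B_r(G)$, and $B(G)$. We extend the theorem of \cite{Run2} to every locally compact quantum group, in both categories. Thus $M(\G)$ is operator Connes-amenable if and only if $L^1(\G)$ is operator amenable (Theorem~\ref{opthm}), and it is Connes-amenable if and only if $L^1(\G)$ is amenable (Theorem~\ref{main}). In the second case we obtain three more equivalent conditions: $M(\G)$ has a normal, virtual diagonal; $M^u(\G)$ is Connes-amenable; $\G$ is amenable and $L^\infty(\G)$ is subhomogeneous. No assumption of separability, regularity, co-amenability, or Kac type is made. As far as we know, the cases treated before are the commutative and the co-commutative ones just described.

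The proof in \cite{Run2} takes the total variation of a measure and uses point masses, and neither step is available for quantum groups. We keep another of its ideas, that of working in an ideal near the diagonal, and replace the ideal by a hereditary subalgebra. This settles the operator space case, even for quantum semigroups. The main work in the Banach space case is to show that Connes-amenability of $M^u(\G)$ forces its predual to satisfy a polynomial identity. Here $L^1(\G)$ is of no help, since it need not be $w^*$-dense in $M^u(\G)$.

\section{Connes-amenability for duals of $C^*$-bialgebras}

Our terminology is that of \cite{Run2}. A dual Banach algebra $\M$ is \emph{Connes-amenable} if all $w^*$-continuous derivations from $\M$ into normal, dual Banach bimodules are inner. Let $\Bil$ be the bimodule of bounded, separately $w^*$-continuous bilinear forms on $\M$. If $\M$ has an identity $\epsilon$, a \emph{normal, virtual diagonal} is an element of $\Bil^*$ which commutes with $\M$ and takes the value $\epsilon(x)$ on the form $(\mu,\nu)\mapsto\langle x,\mu\nu\rangle$, for each $x$ in the predual. The prefix ``operator'' means that only operator bimodules and completely bounded derivations are admitted (\cite{Rua}, \cite{RS}). We use four standard facts (\cite{Joh2}, \cite{Rua}, \cite{Run1}, \cite{RS}):
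\begin{itemize}
\item a normal, virtual diagonal implies Connes-amenability;
\item an (operator) Connes-amenable algebra has an identity;
\item a $w^*$-dense, (operator) amenable, closed subalgebra implies (operator) Connes-amenability;
\item (operator) amenability is equivalent to the existence of a virtual diagonal in the bidual of the (operator) projective tensor square.
\end{itemize}

We write $\Mult(A)$ for the multiplier algebra of a $C^*$-algebra $A$, and $\odot$, $\otimes$, $\vt$ for the algebraic, minimal, and von Neumann algebraic tensor products.

\begin{definition}
A \emph{proper $C^*$-bialgebra} is a $C^*$-algebra $A$ with a non-degenerate, coassociative ${}^*$-homomorphism $\Delta\colon A\to\Mult(A\otimes A)$ such that
\[
 x\cdot\mu:=(\mu\otimes\id)\Delta x\quad\text{and}\quad\mu\cdot x:=(\id\otimes\mu)\Delta x
\]
belong to $A$ for all $x\in A$ and $\mu\in A^*$.
\end{definition}

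Given such an $A$, put $\M:=A^*$ and $N:=A^{**}$. Then $\M$ is a completely contractive, dual Banach algebra under $\mu*\nu:=(\mu\otimes\nu)\circ\Delta$. The map $\Delta$ extends to a normal, unital ${}^*$-homomorphism $N\to N\vt N$. It is an $\M$-bimodule map for the actions
\[
 F\cdot\mu=(\mu\otimes\id\otimes\id)(\Delta\otimes\id)F,\qquad
 \mu\cdot F=(\id\otimes\id\otimes\mu)(\id\otimes\Delta)F
\]
on $N\vt N$. These actions are also contractive for the smaller norm
\[
 \|F\|_\vee:=\sup\{|(\mu\otimes\nu)(F)|:\mu,\nu\in\M,\ \|\mu\|,\|\nu\|\le1\}.
\]

A bounded functional $\Phi$, normal or not, has a slice map defined by $\langle(\id\otimes\Phi)Z,\mu\rangle=\Phi((\mu\otimes\id)Z)$. This is an $N$-bimodule map of completely bounded norm $\|\Phi\|$, and it is positive if $\Phi$ is. For $\Phi\in(N\vt N)^*$ define $\sL_\Phi,\sR_\Phi\colon N\vt N\to N$ by
\[
 \sL_\Phi:=(\id\otimes\Phi)(\Delta\otimes\id),\qquad\sR_\Phi:=(\Phi\otimes\id)(\id\otimes\Delta).
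\]
Thus $\langle\sL_\Phi F,\mu\rangle=\Phi(F\cdot\mu)$ and $\langle\sR_\Phi F,\mu\rangle=\Phi(\mu\cdot F)$. If $x\in A$ and $\nu:=\Phi\circ\Delta|_A$, then
\begin{equation}\label{onA}
 \sL_\Phi(\Delta x)=\nu\cdot x,\qquad\sR_\Phi(\Delta x)=x\cdot\nu.
\end{equation}
Let
\[
 {\cal X}:=\{F\in N\vt N:\ \sL_\Phi F,\ \sR_\Phi F\in A\text{ for all }\Phi\in(N\vt N)^*\}.
\]
The next lemma is a variant of the $\sigma WC$-virtual diagonals of \cite{Run4}.

\begin{lemma}\label{diag}
Let $\M$ be operator Connes-amenable, with identity $\epsilon$. Then there is $\D\in(N\vt N)^*$ such that $\D\circ\Delta=\epsilon$ on $A$ and $\sL_\D=\sR_\D$ on $\cal X$. If $\M$ is Connes-amenable, we can also arrange that $|\D(F)|\le C\|F\|_\vee$ for some constant $C$ and all $F\in N\vt N$.
\end{lemma}

\begin{proof}
The space $\cal X$ is a closed sub-bimodule, it contains $\Delta(A)$ by (\ref{onA}), and ${\cal X}^*$ is normal by definition. Hence so is its $w^*$-closed submodule $\Delta(A)^\perp$. The map $\mu\mapsto\mu\otimes\epsilon-\epsilon\otimes\mu$ is a $w^*$-continuous, completely bounded derivation into $\Delta(A)^\perp$. If $\Phi\in\Delta(A)^\perp$ implements it, let $\D$ be a Hahn--Banach extension of $\epsilon\otimes\epsilon-\Phi$. For the last assertion, use $\|\cdot\|_\vee$ throughout. A functional bounded for this norm is bounded for the $C^*$-norm, so the dual module is still normal.
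\end{proof}

\section{Localization near the diagonal}

Let $A$ be a proper $C^*$-bialgebra. Let $A^h\subset N$ and ${\cal Y}\subset N\vt N$ be the hereditary $C^*$-subalgebras generated by $A$ and by $\Delta(A)$. They are the closed linear spans of the positive elements dominated by an element of $A$, respectively of $\Delta(A)$.

\begin{lemma}\label{her}
For every $\Phi\in(N\vt N)^*$, the maps $\sL_\Phi$ and $\sR_\Phi$ send $\cal Y$ into $A^h$.
\end{lemma}

\begin{proof}
We may suppose that $\Phi\ge0$. If $0\le F\le\Delta x$ with $x\in A$, then $0\le\sL_\Phi F\le\sL_\Phi(\Delta x)\in A$ by (\ref{onA}). The same applies to $\sR_\Phi$.
\end{proof}

\begin{theorem}\label{local}
Let $\LL$ be a closed ideal of $\M$ such that:
\begin{enumerate}
\item[\rm(a)] $\LL=(zN)_*$ for a central projection $z\in N$, and $x\mapsto zx$ is injective on $A$;
\item[\rm(b)] $f\cdot s$ and $s\cdot f$ lie in $\Mult(A)$ for all $f\in\LL$ and $s\in N$.
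\end{enumerate}
Then $\M$ is operator Connes-amenable if and only if $\LL$ is operator amenable.
\end{theorem}

\begin{proof}
By (a), $\LL$ is $w^*$-dense in $\M$, which gives one implication. For the other, take $\epsilon$ and $\D$ from Lemma~\ref{diag}.

Multiplication by $z$ is injective, hence isometric, on $\Mult(A)$. So some bounded net $(e_\gamma)$ in $\LL$ converges to $\epsilon$ pointwise on $\Mult(A)$. By (b), both $f*e_\gamma$ and $e_\gamma*f$ converge weakly to $f$ for $f\in\LL$. After taking convex combinations, $(e_\gamma)$ is a bounded approximate identity for $\LL$.

If $f\in\LL$ is positive and $0\le s\le x\in A$, then $f\cdot s$ is a positive multiplier dominated by $f\cdot x\in A$, so it lies in $A$. Hence $\LL\cdot A^h\subset A$, and likewise $A^h\cdot\LL\subset A$. Since
\[
 \sL_\Phi(g\cdot F\cdot f)=(\sL_{\Phi\cdot g}F)\cdot f,\qquad
 \sR_\Phi(g\cdot F\cdot f)=g\cdot(\sR_{f\cdot\Phi}F),
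\]
Lemma~\ref{her} gives $g\cdot{\cal Y}\cdot f\subset{\cal X}$ for $f,g\in\LL$. Therefore
\begin{equation}\label{cent}
 (f*\mu)\cdot\D\cdot g=f\cdot\D\cdot(\mu*g)\quad\text{on }{\cal Y}\qquad(f,g\in\LL,\ \mu\in\M).
\end{equation}

We now remove the restriction to $\cal Y$. Let $\theta\colon A^{**}\to(N\vt N)^{**}$ be the second adjoint of $\Delta|_A$, and put $p:=\theta(1)$. This projection is the strong limit of $\Delta(c_i)$, where $(c_i)$ is a positive, contractive approximate identity of $A$. So $pFp$ is in the $w^*$-closure of $\cal Y$ for each $F\in N\vt N$. A state $\mu\in\M$ acts on $(N\vt N)^{**}$ from either side as a unital, completely positive map. As $\theta$ is a bimodule map and $1\cdot\mu=\mu\cdot1=1$, both maps fix $p$. Thus $p$ lies in their multiplicative domains, and $F\mapsto pFp$ is an $\M$-bimodule map. Consequently,
\[
 \D_1(F):=\langle pFp,\D\rangle
\]
satisfies (\ref{cent}) on all of $N\vt N$. Moreover, $\D_1(\Delta t)=\lim_i\epsilon(c_itc_i)=\epsilon(t)$ for $t\in\Mult(A)$. By (b), this implies
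\begin{equation}\label{prod}
 (f\cdot\D_1\cdot g)(\Delta s)=\langle s,f*g\rangle\qquad(f,g\in\LL,\ s\in N).
\end{equation}

Because $\LL$ is an ideal, $(f\cdot\D_1\cdot g)(F)$ depends only on $(z\otimes z)F$. So $f\cdot\D_1\cdot g$ belongs to $(zN\vt zN)^*$, the bidual of the operator projective tensor square of $\LL$. Taking $w^*$-limits along an ultrafilter that refines the order filter, put
\[
 \D_2:=\lim_\gamma\lim_\delta e_\gamma\cdot\D_1\cdot e_\delta.
\]
For $f\in\LL$ we have
\[
 f\cdot\D_2=\lim_\gamma\lim_\delta(e_\gamma*f)\cdot\D_1\cdot e_\delta
 =\lim_\gamma\lim_\delta e_\gamma\cdot\D_1\cdot(f*e_\delta)=\D_2\cdot f.
\]
By (\ref{prod}), the multiplication map sends $\D_2$ to $\lim_\gamma e_\gamma\in\LL^{**}$. Hence $\D_2$ is a virtual diagonal.
\end{proof}

A semigroup is \emph{weakly cancellative} if its left and right translations are finite-to-one. For cancellative semigroups, the following is due to M.~Daws (\cite{Daw}).

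\begin{corollary}
Let $\Sigma$ be a weakly cancellative semigroup. Then $\ell^1(\Sigma)=c_0(\Sigma)^*$ is Connes-amenable if and only if it is amenable.
\end{corollary}

\begin{proof}
Amenability implies Connes-amenability. For the converse, apply Theorem~\ref{local} with $A=c_0(\Sigma)$ and $\LL=\M$. The two projective tensor squares of $\ell^1(\Sigma)$ coincide.
\end{proof}

\section{Quantum groups and their scaling groups}

We first list what we need from \cite{KV} and \cite{Kus}. Let $\G$ be a locally compact quantum group with dual $\hat\G$. The von Neumann algebras $L^\infty(\G)$ and $L^\infty(\hat\G)$ act standardly on $H:=L^2(\G)$. The reduced algebra $C_0(\G)$ is $w^*$-dense in $L^\infty(\G)$ and is a quotient of the universal algebra $C_0^u(\G)$. If $A$ is either of them, then $\Delta(A)(A\otimes1)$ and $\Delta(A)(1\otimes A)$ lie in $A\otimes A$, so $A$ is a proper $C^*$-bialgebra. The duals are $M(\G)$ and $M^u(\G)$, and $L^1(\G):=L^\infty(\G)_*$ is an ideal of $M(\G)$.

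One calls $\G$ \emph{amenable} if there is a state $m$ on $L^\infty(\G)$ with $m(x\cdot f)=f(1)m(x)$ for all $x\in L^\infty(\G)$ and $f\in L^1(\G)$. One calls $\G$ \emph{co-amenable} if $C_0^u(\G)=C_0(\G)$. This holds if and only if $M(\G)$ has an identity, if and only if $C_0(\G)$ has a character (\cite[Theorem 3.1]{BT}).

\emph{In Sections 3 to 5, we let $A:=C_0^u(\G)$, $\M:=M^u(\G)$, and $N:=A^{**}$.} The identity $\epsilon$ of $\M$ is a character of $A$. There is a unitary $\W\in\Mult(A\otimes C_0(\hat\G))$ whose slices $x_\omega:=(\id\otimes\omega)\W$, for $\omega\in L^1(\hat\G)$, are dense in $A$, and
\begin{equation}\label{W}
 (\Delta\otimes\id)\W=\W_{13}\W_{23},\quad(\id\otimes\hat\Delta)\W=\W_{13}\W_{12},\quad(\epsilon\otimes\id)\W=1.
\end{equation}
Its image $W$ in $\Mult(C_0(\G)\otimes C_0(\hat\G))$ satisfies $\Delta x=W^*(1\otimes x)W$ for $x\in L^\infty(\G)$.

The antipode is $S=R\tau_{-i/2}$. Here $R$ is an involutive ${}^*$-anti-automorphism and $(\tau_t)$, the \emph{scaling group}, is a one-parameter automorphism group commuting with $R$. Both have versions on $C_0(\G)$ and $L^\infty(\G)$. With $\chi$ the flip, $\Delta R=\chi(R\otimes R)\Delta$ and $\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$. Furthermore,
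\[
 S(x_\omega)=(\id\otimes\omega)(\W^*),\qquad(\tau_t\otimes\hat\tau_t)\W=\W=(R\otimes\hat R)\W,
\]
where $\hat R(y)=Jy^*J$ and $J$ is the modular conjugation of $L^\infty(\G)$.

Write $\omega_{\xi,\eta}(y)=\langle y\xi,\eta\rangle$ and $x_\xi:=x_{\omega_{\xi,\xi}}$. Fix an orthonormal basis $(e_j)_{j\in I}$ of $H$ with $Je_j=e_j$, and write $\W=[w_{ij}]$. In this basis $\hat R$ is transposition, so that
\begin{equation}\label{real}
 R(w_{ij})=w_{ji},\qquad S(w_{ij})=w_{ji}^*,\qquad\tau_{-i/2}(w_{ij})=w_{ij}^*.
\end{equation}

\begin{proposition}\label{scal}
If $M^u(\G)$ is Connes-amenable, then every $x\in A$ is entire for $\tau$, and there is a positive, invertible $q\in N$ with $\tau_z(x)=q^{2iz}xq^{-2iz}$ for all $x\in A$ and $z\in\mathbb C$.
\end{proposition}

\begin{proof}
Both $x_\omega$ and $S(x_\omega)$ have norm at most $\|\omega\|$. By the three lines theorem, $\|\tau_z(x_\omega)\|\le\|\omega\|$ on the strip $-\frac12\le\operatorname{Im}z\le0$. For such $z$, define a $w^*$-continuous contraction $\lambda_z\colon\M\to L^\infty(\hat\G)$ by
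\[
 \langle\lambda_z(\mu),\omega\rangle:=\mu(\tau_z(x_\omega)).
\]
Then $\lambda_z(\mu)=\hat\tau_{-z}(\lambda_0(\mu))$. The map $\lambda_0$ is multiplicative by (\ref{W}), and so are the analytic extensions of a one-parameter automorphism group. Thus each $\lambda_z$ is a homomorphism.

Put $z_0:=-i/4$, and make $L^\infty(\hat\G)$ a normal, dual $\M$-bimodule through $\lambda_{z_0}$. The derivative $\lambda'_{z_0}$ is a bounded derivation into this module. It is $w^*$-continuous, being the adjoint of a map into $A$. Hence $\lambda'_{z_0}(\mu)=[b,\lambda_{z_0}(\mu)]$ for some $b\in L^\infty(\hat\G)$ and all $\mu$. Replacing $\mu$ by $\mu\circ\tau_t$, we get $\lambda_z'(\mu)=[b,\lambda_z(\mu)]$ on the line $z_0+\mathbb R$, and so on the open strip. Therefore $\lambda_z(\mu)=e^{zb}\lambda_0(\mu)e^{-zb}$.

It follows that $t\mapsto\mu(\tau_t(x_\omega))$ extends to an entire function of exponential type at most $2\|b\|$. On $\mathbb R$ it is bounded by $\|\mu\|\|x_\omega\|$. Bernstein's inequality and the density of the $x_\omega$ give $\|\tau_t-\id\|\le2\|b\||t|$. So $\tau$ is generated by a bounded ${}^*$-derivation of $A$, which is inner in $N$ by the Kadison--Sakai theorem.
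\end{proof}

\section{Polynomial identities}

A $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite bound. By the Amitsur--Levitzki theorem, $n$ is such a bound if and only if the standard polynomial of degree $2n$ vanishes on the algebra. The property passes to subalgebras, quotients, weak closures, and spatial tensor products.

Throughout this section we suppose that $M^u(\G)$ is Connes-amenable, and our aim is to show that $A$ is subhomogeneous. Take $q$ from Proposition~\ref{scal} and put $\kappa:=\|q\|\|q^{-1}\|$. By (\ref{real}), $w_{ij}^*=qw_{ij}q^{-1}$. The transposed matrix
\[
 \W^t:=[w_{ji}]=(q^{-1}\otimes1)\W^*(q\otimes1)
\]
therefore has norm at most $\kappa$. It lies in $\Mult(A\otimes{\cal K}(H))$, because conjugation by any power of $q\otimes1$ preserves $A\otimes{\cal K}(H)$.

Let ${\cal P}_k$ be the space of multilinear polynomials in $k$ non-commuting variables. For $f\in{\cal P}_k$ and $i,j\in I^k$, put
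\[
 f_{ij}:=f(w_{i_1j_1},\dots,w_{i_kj_k}).
\]
The matrix $[f_{ij}]$ is $f(\W_{01},\dots,\W_{0k})$, and its transpose is $f(\W^t_{01},\dots,\W^t_{0k})$. Both are multipliers of $A\otimes{\cal K}(H^{\otimes k})$. Hence, if $(a_j)$ is a row or a column of $[f_{ij}]$, then $\sum a_j^*a_j$ and $\sum a_ja_j^*$ converge strictly. If $f$ is a monomial, (\ref{W}) gives
\begin{equation}\label{mono}
 \Delta(f_{il})=\sum_jf_{ij}\otimes f_{jl}.
\end{equation}
For $d\in\mathbb N$, let ${\cal H}_d$ and ${\cal H}_d'$ be the convex cones generated, respectively, by the elements
\[
 h(f,i):=\sum_jf_{ij}^*f_{ij}\quad\text{and}\quad h'(f,i):=\sum_jf_{ji}f_{ji}^*,
\]
where $f$ runs through the multilinear identities of $M_d$ of all degrees. Reversing all monomials preserves these identities, so $R({\cal H}_d')={\cal H}_d$ by (\ref{real}).

\begin{lemma}\label{split}
Let $P\in{\cal P}_k$ be an identity of $M_{d^2}$, and let $i,l\in I^k$. Then $\Delta(P_{il})=T+T'$, where $T^*T\le h\otimes1$ and $T'T'^*\le1\otimes h'$ for some $h\in{\cal H}_d$ and $h'\in{\cal H}_d'$.
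\end{lemma}

\begin{proof}
Write $P=\sum c_mm$ as a combination of monomials, and let ${\cal I}\subset{\cal P}_k$ consist of the identities of $M_d$. Since $P(a_1\otimes b_1,\dots,a_k\otimes b_k)=0$ for all $a_r,b_r\in M_d$, the tensor $\sum c_m\,m\otimes m$ lies in ${\cal I}\odot{\cal P}_k+{\cal P}_k\odot{\cal I}$. By (\ref{mono}), $\Delta(P_{il})$ is thus a finite sum of elements $G=\sum_jf_{ij}\otimes g_{jl}$ with $f\in\cal I$ or $g\in\cal I$. Such a $G$ is the product of the row $(1\otimes g_{jl})_j$ and the column $(f_{ij}\otimes1)_j$. Hence
\[
 G^*G\le\|h'(g,l)\|\,h(f,i)\otimes1,\qquad GG^*\le\|h(f,i)\|\,1\otimes h'(g,l).
\]
Collect the terms with $f\in\cal I$ in $T$, and the others in $T'$.
\end{proof}

Let $N$ act on the space $K$ of the universal representation of $A$. For $G\in N\vt N$, put
\[
 \|G\|_\#:=\sup\{\|G(\eta\otimes\zeta)\|:\eta,\zeta\in K,\ \|\eta\|=\|\zeta\|=1\}.
\]
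Then $\|G\|_\vee\le\|G\|_\#\le\|G\|$ and $\|FG(a\otimes b)\|_\#\le\|F\|\|G\|_\#\|a\|\|b\|$.

\begin{lemma}\label{cont}
Let $h\in{\cal H}_d$, let $u$ be a continuous function of $h$, and let $x,x'\in A$. Then $F:=\Delta(x)(u\otimes1)\Delta(x')$ belongs to $\cal X$.
\end{lemma}

\begin{proof}
Let $\cal Z$ be the $\|\cdot\|_\#$-closure of $A\odot N$ in $N\vt N$. For $y\in N$, the conditions $\Delta(y)(A\otimes1)\subset\cal Z$ and $\Delta(y){\cal Z}\subset\cal Z$ are equivalent. They therefore define a closed, unital subalgebra $\cal U$ of $N$.

We claim that $h\in\cal U$. It suffices to consider $y=\sum_jf_{ij}^*g_{ij}$ with monomials $f,g\in{\cal P}_k$. The matrix $Y$ with entries $Y_{ll'}:=\sum_jf_{lj}^*g_{l'j}$ is bounded. By (\ref{mono}), for $c\in A$,
\[
 \Delta(y)(c\otimes1)=\sum_{l,l'}(f_{il}^*\otimes1)(1\otimes Y_{ll'})(g_{il'}c\otimes1),
\]
the product of a bounded row, matrix, and column. The column is the norm limit of its finite sections. So we need only show that $\sum_lf_{il}^*c'\otimes Y_{ll'}\in\cal Z$ for fixed $l'$ and $c'\in A$. By the Cauchy--Schwarz inequality, for finite $I_0\subset I^k$,
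\[
 \Big\|\sum_{l\notin I_0}f_{il}^*c'\otimes Y_{ll'}\Big\|_\#\le\|Y\|\,\Big\|\sum_{l\notin I_0}c'^*f_{il}f_{il}^*c'\Big\|^{1/2},
\]
and this tends to $0$ as $I_0$ grows. The claim follows, and with it $u\in\cal U$.

For $\psi\in N^*$, the map $\id\otimes\psi$ is $\|\cdot\|_\vee$-bounded, so it sends $\cal Z$ into $A$. Hence $(\id\otimes\psi)(\Delta u)A\subset A$.

Now let $\Phi\in(N\vt N)^*$ and $c,c'\in A$. The element $c(\sL_\Phi F)c'$ is the image under $\id\otimes\Phi$ of
\[
 (\id\otimes\Delta)\big((c\otimes1)\Delta x\big)\,(\Delta u\otimes1)\,(\id\otimes\Delta)\big(\Delta(x')(c'\otimes1)\big).
\]
As $(c\otimes1)\Delta x$ and $\Delta(x')(c'\otimes1)$ lie in $A\otimes A$, it is a norm limit of sums of elements $a(\id\otimes\psi)(\Delta u)a'$ with $a,a'\in A$ and $\psi\in N^*$. So it lies in $A$. The same argument with $(1\otimes c)\Delta x$ and $\Delta(x')(1\otimes c')$ gives $c(\sR_\Phi F)c'\in A$; here $u$ occurs only in the legs on which $\Phi$ acts. By Lemma~\ref{her}, $\sL_\Phi F$ and $\sR_\Phi F$ lie in $A^h$. Letting $c=c'$ run through an approximate identity of $A$, we see that they lie in $A$.
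\end{proof}

The next lemma is modelled on the fact that an invariant vector in a tensor product of unitary group representations produces a finite-dimensional subrepresentation.

\begin{lemma}\label{small}
Let $h\in{\cal H}_d$, $h'\in{\cal H}_d'$, and $t>0$. Put $u:=h(h+t)^{-1}$, $u':=h'(h'+t)^{-1}$, and $\delta:=2\kappa^2/\sqrt d$. Then there are unit vectors $\xi,\xi'\in H$ such that, for all $F\in N\vt N$,
\[
 \|F(u\otimes1)\Delta(x_\xi)\|_\vee\le\delta\|F\|,\qquad
 \|\Delta(x_{\xi'})(1\otimes u')F\|_\vee\le\delta\|F\|.
\]
\end{lemma}

\begin{proof}
The anti-automorphism $\chi(R\otimes R)$ preserves $\|\cdot\|_\vee$, and $R(x_\xi)=x_{J\xi}$. So the second inequality follows from the first, applied to $R(h')$. For the first, it suffices to find $\xi$ with $\|(u\otimes1)\Delta(x_\xi)\|_\#\le\delta$.

\emph{Almost invariant vectors.} Normal states of $L^\infty(\hat\G)$ are vector states. By (\ref{W}), the set $\{x_\xi:\|\xi\|=1\}$ is therefore a convex semigroup of contractions. It spans a dense subspace of $A$, and $\epsilon$ equals $1$ on it. By the Alaoglu--Birkhoff mean ergodic theorem, its weak closure contains the projection $p_0$ onto its common fixed vectors in $K$. We have $yp_0=\epsilon(y)p_0$ for $y\in N$. Mazur's theorem now provides a net $x_\alpha=x_{\xi_\alpha}$ in the semigroup with
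\begin{equation}\label{erg}
 \|yx_\alpha\|\to0\qquad(y\in\Mult(A),\ \epsilon(y)=0).
\end{equation}

Take any unit vectors $\eta_\alpha,\zeta_\alpha\in K$, and put $X:=\Delta(x_\alpha)(\eta_\alpha\otimes\zeta_\alpha)$. From now on we suppress $\alpha$. View $X$ as a Hilbert--Schmidt operator $\overline K\to K$. Then $(a\otimes b)X=aXb^\top$, where $b\mapsto b^\top$ is the canonical ${}^*$-anti-isomorphism. The expansion
\[
 X=\sum_j(\id\otimes\omega_{e_j,\xi})(\W)\eta\otimes(\id\otimes\omega_{\xi,e_j})(\W)\zeta
\]
bounds the trace norm:
\[
 \|X\|_1\le\|\W^t(\eta\otimes J\xi)\|\,\|\W(\zeta\otimes\xi)\|\le\kappa.
\]

\emph{A commutation relation.} Write $T_j\sim T_j'$ if $\sum_j\|T_j-T_j'\|_2^2\to0$ along the net. Fix $i\in I$, and put $a_j:=w_{ij}$ and $b_j:=w_{ji}$. For real $s$, write $y^{[s]}:=q^syq^{-s}$. The invertible multiplier $V:=(q^s\otimes1)\W(q^{-s}\otimes1)$ arises from $\W$ by analytic continuation of $\tau$. So $(\Delta\otimes\id)V=V_{13}V_{23}$ and $(\epsilon\otimes\id)V=1$. Apply (\ref{erg}) to the $(i,i)$ entry of $(V-1)^*(V-1)$, and then apply $\Delta$. This gives $(V_{13}V_{23}-1)(X\otimes e_i)\to0$, hence $(V_{23}-V_{13}^{-1})(X\otimes e_i)\to0$. In coordinates,
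\[
 a_j^{[s+1]}X\sim X(b_j^{[s]})^\top.
\]
Note that $(w^{[s]})^*=w^{[1-s]}$ for each entry $w$ of $\W$. The case $s=-1$ and the adjoint of the case $s=2$ thus read
\[
 a_jX\sim X(b_j^{[-1]})^\top,\qquad X^*a_j^{[-2]}\sim(b_j^{[-1]})^\top X^*.
\]
Hence $a_jXX^*\sim XX^*a_j^{[-2]}$. With $Y:=q^{-1}X$, this becomes
\begin{equation}\label{comm}
 [a_j^{[-1]},YY^*]\sim0.
\end{equation}

\emph{An almost invariant idempotent.} We have $\|Y\|_1\le\rho:=\kappa\|q^{-1}\|$, so at most $d$ singular values of $Y$ are $\ge\rho/d$. Thus $[\rho/d,2\rho/d]$ contains an open interval of length $\rho/(d(d+1))$ free of singular values. Let $E_0$ be the spectral projection of $(YY^*)^{1/2}$ for the part of the spectrum above this interval. Its rank is at most $d$, and $\|(1-E_0)Y\|_2^2\le2\rho^2/d$. Comparing matrix entries in an eigenbasis, we see that $\|[T,E_0]\|_2\le C_0\|[T,YY^*]\|_2$ for every bounded $T$, with $C_0$ depending only on $\rho$ and $d$. By (\ref{comm}), the idempotent $E:=qE_0q^{-1}$ satisfies
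\[
 \|E\|\le\kappa,\qquad\|(1-E)X\|_2\le\kappa^2\sqrt{2/d},\qquad(1-E)w_{ij}E\sim0\quad\text{for each }i\in I.
\]

For any operators $v_1,\dots,v_k$,
\[
 v_1\cdots v_kE-(Ev_1E)\cdots(Ev_kE)=\sum_{r=1}^kv_1\cdots v_{r-1}(1-E)(v_rE)(v_{r+1}E)\cdots(v_kE).
\]
Also, $\sum_j\|w_{ij}T\|_2^2\le\kappa^2\|T\|_2^2$ and $\sum_j\|Tw_{ij}\|_2^2=\|T\|_2^2$. It follows that, for $f\in{\cal P}_k$ and $i\in I^k$,
\[
 \sum_{j\in I^k}\|f_{ij}E-f(Ew_{i_1j_1}E,\dots,Ew_{i_kj_k}E)\|_2^2\to0.
\]
If $f$ is an identity of $M_d$, the second term vanishes, since $E$ has rank at most $d$. Hence $\|h^{1/2}E\|_2\to0$, and so $\|uE\|\to0$. We conclude that
\[
 \limsup\|uX\|_2\le\kappa^2\sqrt{2/d}<\delta.
\]
As the vectors $\eta_\alpha,\zeta_\alpha$ were arbitrary, $\xi=\xi_\alpha$ has the required property for large $\alpha$.
\end{proof}

We now average the maps $\sL_\D$ and $\sR_\D$ from both sides. Averages of this kind were used in \cite{CS} to turn completely bounded projections into module maps.

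\begin{theorem}\label{subhom}
If $M^u(\G)$ is Connes-amenable, then $C_0^u(\G)$ is subhomogeneous.
\end{theorem}

\begin{proof}
Take $\D$ and $C$ from Lemma~\ref{diag}. Choose $d$ so large that $\delta=2\kappa^2/\sqrt d$ satisfies $2C\delta<1$. Let $P$ be the standard polynomial of degree $2d^2$. Since the $w_{ij}$ span a dense subspace of $A$, it suffices to show that each $y:=P_{il}$ is zero.

Take $T,T',h,h'$ from Lemma~\ref{split}. Fix $t>0$, and take $u,u',\xi,\xi'$ from Lemma~\ref{small}. Then $\Delta y=F_1+F_2+F_3$, where
\begin{gather*}
 F_1:=\Delta(y)(u\otimes1),\qquad F_2:=(1\otimes u')\Delta(y)((1-u)\otimes1),\\
 F_3:=(1\otimes(1-u'))\Delta(y)((1-u)\otimes1).
\end{gather*}
Both $h(1-u)^2$ and $h'(1-u')^2$ are at most $t/4$, so Lemma~\ref{split} gives $\|F_3\|\le\sqrt t$. By Lemma~\ref{small}, the functionals
\[
 \D':=\D\big(\,\cdot\,(u\otimes1)\Delta(x_\xi)\big),\qquad\D'':=\D\big(\Delta(x_{\xi'})(1\otimes u')\,\cdot\,\big)
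\]
on $N\vt N$ have norm at most $C\delta$.

For $r,j\in I$, put $a_r:=(\id\otimes\omega_{e_r,\xi})\W$ and $b_j:=(\id\otimes\omega_{\xi',e_j})\W$. Then $\sum a_ra_r^*=\sum b_j^*b_j=1$ strictly. Let $c\in A$ be a positive contraction. By (\ref{W}),
\begin{equation}\label{cancel}
 \sum_r\Delta(a_r)(1\otimes a_r^*c)=x_\xi\otimes c,\qquad\sum_j(cb_j^*\otimes1)\Delta(b_j)=c\otimes x_{\xi'}.
\end{equation}
For a completely bounded map $\Theta\colon N\vt N\to N$, define
\[
 \Theta^c(F):=\sum_{j,r}cb_j^*\,\Theta\big(\Delta(b_j)F\Delta(a_r)\big)\,a_r^*c.
\]
The row $(cb_j^*)$ and the column $(a_r^*c)$ are contractions, and they are norm limits of their finite sections. So all these sums converge in norm, and $\|\Theta^c\|\le\|\Theta\|_{cb}$. In particular, $\|\sL_\D^c(F_3)\|\le C\sqrt t$. By (\ref{onA}), $\sL_\D^c(\Delta y)=cyc$.

For $F_2$, we sum over $j$ first. Applying $\id\otimes\Delta$ to the second identity in (\ref{cancel}), and using $(\Delta\otimes\id)(1\otimes u')=1\otimes1\otimes u'$, we obtain
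\[
 \sL_\D^c(F_2)=c\sum_r\sL_{\D''}\big(\Delta(y)((1-u)\otimes1)\Delta(a_r)\big)a_r^*c.
\]
For $F_1$, Lemma~\ref{cont} shows that $\Delta(b_j)F_1\Delta(a_r)\in\cal X$, so we may replace $\sL_\D$ by $\sR_\D$. Summing over $r$ first, and applying $\Delta\otimes\id$ to the first identity in (\ref{cancel}), we obtain
\[
 \sL_\D^c(F_1)=\sR_\D^c(F_1)=\sum_jcb_j^*\,\sR_{\D'}\big(\Delta(b_j)\Delta(y)\big)\,c.
\]
Each of these two elements has norm at most $C\delta\|y\|$. Altogether,
\[
 \|cyc\|\le2C\delta\|y\|+C\sqrt t.
\]
Since $c$ and $t$ are arbitrary and $2C\delta<1$, we get $y=0$.
\end{proof}

\section{Normal, virtual diagonals in the subhomogeneous case}

The following proposition rests on a theorem of J.~Krajczok and P.~M.~So\l tan (\cite{KS}): a compact quantum group whose irreducible representations have bounded dimension is of Kac type. We apply it to compact quantum groups constructed as in \cite{Sol}. For quantum groups of bounded degree with trivial scaling group, co-amenability was noted in \cite{ACN}.

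\begin{proposition}\label{kac}
If $L^\infty(\G)$ is subhomogeneous, then $\G$ is co-amenable and its scaling group is trivial.
\end{proposition}

\begin{proof}
The modular automorphisms $\sigma_t$ and $\sigma_t'$ of the Haar weights are inner, because $L^\infty(\G)$ is finite. By \cite{KV}, $\Delta\tau_t=(\sigma_t\otimes\sigma'_{-t})\Delta$. So, for each irreducible representation $\theta$ of the $C^*$-algebra $L^\infty(\G)\vt L^\infty(\G)$, the finite-dimensional representation $\theta\circ\Delta$ of $C_0(\G)$ has a $\tau$-invariant kernel. These representations separate points, and a continuous one-parameter automorphism group of a finite-dimensional $C^*$-algebra is inner. Hence $C_0(\G)$ has a separating family of irreducible representations $\pi$ with $\pi\circ\tau_t=\Ad(Q^{it})\circ\pi$ for a positive, invertible matrix $Q$.

Fix such a $\pi$, and put $\pi^c:=(\pi\circ R)^\top$, where $\top$ is matrix transposition. Let
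\[
 U=[u_{kl}]:=(\pi\otimes\id)W,\qquad U^c:=(\pi^c\otimes\id)W.
\]
Since $u_{kl}^*=(\pi_{lk}\circ S\otimes\id)W$, the matrix $\overline U:=[u_{kl}^*]$ equals $TU^cT^{-1}$ with $T=(Q^{-1/2})^\top$. In particular, it is invertible. So the entries of $U$, with the comultiplication $\chi\hat\Delta$, generate a compact matrix quantum group (\cite{Wor}).

Each irreducible representation of this compact quantum group, the trivial one included, occurs in a non-empty tensor product of copies of $U$ and $U^c$. Such a product has the form $(\pi'\otimes\id)W$ for a finite-dimensional representation $\pi'$ of $C_0(\G)$, and it has the same self-intertwiners as $\pi'$. So every irreducible representation is, up to equivalence, $(\pi''\otimes\id)W$ for an irreducible representation $\pi''$ of $C_0(\G)$.

The trivial representation thus yields a character of $C_0(\G)$, and $\G$ is co-amenable. The dimensions of the $\pi''$ are bounded, so the compact quantum group is of Kac type by \cite{KS}, and $\overline U$ is unitary. Then $T^*T$ commutes with the irreducible $U^c$. Hence $Q$ is scalar and $\pi\circ\tau_t=\pi$.
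\end{proof}

For the rest of this section, let $L^\infty(\G)$ be subhomogeneous. Then $A=C_0(\G)$, $\M=M(\G)$, and $S=R$. By (\ref{real}), all $w_{ij}$ are self-adjoint. Let $B$ be the closed unit ball of $\M$ with the $w^*$-topology, and regard $A\odot A$ as a sub-bimodule of $\Bil$.

\begin{lemma}\label{radon}
Let $\varrho$ be a complex Radon measure on $B\times B$. Then every $\Psi\in\Bil$ is $\varrho$-integrable, and $\Psi\mapsto\int\Psi\,d\varrho$ has the same norm as its restriction to $A\odot A$.
\end{lemma}

\begin{proof}
We have $\Psi(\mu,\nu)=\nu(T\mu)$ for a $w^*$-weakly continuous operator $T\colon\M\to A$. By a theorem of Grothendieck, a Radon measure on a weakly compact subset of a Banach space has norm separable support (see \cite{Lin}). So $T\mu$ lies in a fixed separable set for $|\varrho|$-almost all $(\mu,\nu)$. Since $A$ is nuclear, there is a sequence of finite rank contractions $P_n$ on $A$ converging pointwise to the identity on that set. The forms $\nu(P_nT\mu)$ lie in $A\odot A$, have norm at most $\|\Psi\|$, and converge to $\Psi$ almost everywhere. Dominated convergence completes the proof.
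\end{proof}

The construction below is the quantum form of the integration over the anti-diagonal in \cite{Run3}. Its first step is a one-sided version of Reiter's property $(P_1)$ from \cite{DR}.

\begin{proposition}\label{nvd}
If $\G$ is amenable and $L^\infty(\G)$ is subhomogeneous, then $M(\G)$ has a normal, virtual diagonal.
\end{proposition}

\begin{proof}
Fix a basis vector $e_0$ of $H$, and let $\omega_0\in L^1(\G)$ be its vector state. For $c,x\in A$ and $\nu\in B$,
\[
 (\nu(c\,\cdot)*\omega_0)(x)=\sum_{j,l}\nu(cw_{j0}^*w_{l0})\langle xe_l,e_j\rangle.
\]
The row $(cw_{j0}^*)_j$ is the norm limit of its finite sections. For $c'\in A$ and finite $I_0\subset I$, self-adjointness of the $w_{l0}$ gives
\[
 \sum_{l\notin I_0}|\nu(c'w_{l0})|^2\le\Big\|\sum_{l\notin I_0}c'w_{l0}^*w_{l0}c'^*\Big\|,
\]
which tends to $0$ as $I_0$ grows. So $\nu\mapsto\nu(c\,\cdot)*\omega_0$ is a norm limit of finite rank maps into $L^1(\G)$. By amenability and Day's convexity argument, there are states $\omega_\alpha'\in L^1(\G)$ with $\|f*\omega'_\alpha-f(1)\omega'_\alpha\|\to0$ for all $f\in L^1(\G)$. This convergence is uniform on compact sets. Hence the states $\omega_\alpha:=\omega_0*\omega'_\alpha$ satisfy
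\begin{equation}\label{reiter}
 r_\alpha(c):=\sup_{\nu\in B}\|\nu(c\,\cdot)*\omega_\alpha-\nu(c)\omega_\alpha\|\to0\qquad(c\in A).
\end{equation}

Let $d$ bound the dimensions of the irreducible representations of $A$. For a finite-dimensional representation $\pi$, write $\pi_{\zeta\eta}:=\langle\pi(\cdot)\eta,\zeta\rangle$, with indices standing for the vectors of an orthonormal basis. For $\omega\in\M$, define a functional on $A\odot A$ by
\[
 \Gamma(\omega)(a\otimes b):=\omega(aS(b)).
\]
Then $\Gamma(\pi_{\zeta\eta})=\sum_k\pi_{\zeta k}\otimes(\pi_{k\eta}\circ S)$. Letting $\pi$ run through the irreducible representations, we see that $a\otimes b\mapsto aS(b)$ has norm at most $d$. So $\|\Gamma(\omega)\|\le d\|\omega\|$.

For any finite-dimensional $\pi$, possibly degenerate,
\begin{equation}\label{anti}
 \sum_k\pi_{jk}*(\pi_{kl}\circ S)=\pi_{jl}(1)\epsilon=\sum_k(\pi_{kl}\circ S)*\pi_{jk}.
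\end{equation}
Indeed, on $w_{rs}$ the outer terms take the values $\pi_{jl}(\sum_tw_{rt}w_{st}^*)$ and $\pi_{jl}(\sum_tw_{ts}^*w_{tr})$.

Now let $\pi$ be irreducible. For $a,b\in A$ and $\mu\in\M$, we have $S(\mu\cdot b)=S(b)\cdot(\mu\circ S)$ and $(ab)\cdot\pi_{ik}=\sum_j(a\cdot\pi_{ij})(b\cdot\pi_{jk})$. By (\ref{anti}),
\[
 \sum_k\big(aS(\pi_{kl}\cdot b)\big)\cdot\pi_{ik}
 =\sum_{j,k}(a\cdot\pi_{ij})\big(S(b)\cdot((\pi_{kl}\circ S)*\pi_{jk})\big)=(a\cdot\pi_{il})S(b).
\]
This says that $\pi_{il}\cdot\Gamma(\omega)=\sum_k\Gamma(\pi_{ik}*\omega)\cdot\pi_{kl}$. Therefore
\[
 \pi_{\eta\eta}\cdot\Gamma(\omega)-\Gamma(\omega)\cdot\pi_{\eta\eta}
 =\sum_k\Gamma\big(\pi_{\eta k}*\omega-\pi_{\eta k}(1)\omega\big)\cdot\pi_{k\eta}.
\]
Let $c\in A$ be a positive contraction, and write $\mu^c:=\mu(c\,\cdot\,c)$. Taking $\eta=\pi(c)\eta_0$ with $\|\eta_0\|=1$, we obtain
\begin{equation}\label{approx}
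 \|\mu^c\cdot\Gamma(\omega_\alpha)-\Gamma(\omega_\alpha)\cdot\mu^c\|\le d^2r_\alpha(c)
\end{equation}
for all pure states $\mu$. The functional on the left depends linearly and pointwise $w^*$-continuously on $\mu$. So (\ref{approx}) holds for all states by the Krein--Milman theorem.

It remains to extend $\Gamma(\omega_\alpha)$ to $\Bil$. Let $\Omega$ be the space of all ${}^*$-homomorphisms $\pi\colon A\to M_d$, which is compact under pointwise convergence. The functionals $\pi_{11}$ include $0$ and all pure states. So $\omega_\alpha=\int\pi_{11}\,d\varrho_\alpha(\pi)$ for a Radon probability measure $\varrho_\alpha$ on $\Omega$. As $\|\omega_\alpha\|=1$, we have $\pi_{11}(1)=1$ almost everywhere. Using Lemma~\ref{radon}, put
\[
 \D_\alpha(\Psi):=\int_\Omega\sum_{k=1}^d\Psi(\pi_{1k},\pi_{k1}\circ S)\,d\varrho_\alpha(\pi)\qquad(\Psi\in\Bil).
\]
Then $\D_\alpha$ extends $\Gamma(\omega_\alpha)$ and has norm at most $d$. By (\ref{anti}), $\D_\alpha(\Delta x)=\epsilon(x)$ for $x\in A$.

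The functional $\D_\alpha$ is given by a Radon measure on $B\times B$. Convolution by $\mu^c$ on either side maps $B$ continuously into itself, so $\mu^c\cdot\D_\alpha-\D_\alpha\cdot\mu^c$ is also given by such a measure. Its norm tends to $0$ by Lemma~\ref{radon}, (\ref{approx}), and (\ref{reiter}). The functionals $\mu^c$ span a norm dense subspace of $\M$. Hence any $w^*$-cluster point of $(\D_\alpha)$ is a normal, virtual diagonal.
\end{proof}

\section{Connes-amenability of $M(\G)$}

\begin{theorem}\label{opthm}
Let $\G$ be a locally compact quantum group. Then $M(\G)$ is operator Connes-amenable if and only if $L^1(\G)$ is operator amenable.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{local} to the bialgebra $C_0(\G)$ and the ideal $L^1(\G)$. Condition (a) is clear. Let $s\in C_0(\G)^{**}$ have image $\bar s$ in $L^\infty(\G)$, and let $f\in L^1(\G)$ be the restriction of $\omega_{\xi,\eta}$. Then
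\[
 f\cdot s=(\id\otimes\omega_{\xi,\eta})(W^*(1\otimes\bar s)W)
\]
in $C_0(\G)^{**}$, since both sides are normal in $s$ and agree on $C_0(\G)$. Both $W$ and $1\otimes\bar s$ are multipliers of $C_0(\G)\otimes{\cal K}(H)$, so $f\cdot s\in\Mult(C_0(\G))$. Applying $R$ gives the same for $s\cdot f$. Thus (b) holds.
\end{proof}

\begin{theorem}\label{main}
The following conditions on a locally compact quantum group $\G$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $\G$ is amenable and $L^\infty(\G)$ is subhomogeneous.
\item[\rm(ii)] $M(\G)$ has a normal, virtual diagonal.
\item[\rm(iii)] $M(\G)$ is Connes-amenable.
\item[\rm(iv)] $M^u(\G)$ is Connes-amenable.
\item[\rm(v)] $L^1(\G)$ is amenable.
\end{enumerate}
If they hold, then $\G$ is co-amenable and has trivial scaling group.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Proposition~\ref{nvd}, and (ii) $\Rightarrow$ (iii) holds in general.

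(iii) $\Rightarrow$ (iv): The algebra $M(\G)$ has an identity, so $\G$ is co-amenable and $M^u(\G)=M(\G)$.

(iv) $\Rightarrow$ (v): By Theorem~\ref{subhom}, $C_0^u(\G)$ is subhomogeneous, and hence so is $L^\infty(\G)$. By Proposition~\ref{kac}, $M(\G)=M^u(\G)$. Theorem~\ref{opthm} now shows that $L^1(\G)$ is operator amenable. Every bounded map from an operator space into a subhomogeneous $C^*$-algebra is completely bounded (see \cite{ER}). So the projective and the operator projective tensor squares of $L^1(\G)$ have the same dual, and they coincide up to equivalence of norms. Thus $L^1(\G)$ has a virtual diagonal.

(v) $\Rightarrow$ (i): By $w^*$-density, (v) implies (iii), and hence (iv). As just seen, $L^\infty(\G)$ is then subhomogeneous. If $\D$ is a virtual diagonal for $L^1(\G)$, then $m(x):=\D(x\otimes1)$ satisfies $m(1)=1$ and $m(x\cdot f)=m(x)$ for all states $f\in L^1(\G)$. The hermitian part of $m$ has the same properties. By uniqueness of the Jordan decomposition, its positive part is invariant too. This positive part is non-zero, so $\G$ is amenable.

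The last assertion is Proposition~\ref{kac}.
\end{proof}

\begin{remark}
For a locally compact group, subhomogeneity is automatic, and Theorem~\ref{main} gives the theorems of \cite{Run2} and \cite{Run3}. Group duals are always amenable, and the group von Neumann algebra is subhomogeneous exactly when there is an abelian subgroup of finite index. So for them we recover \cite{FR} and \cite{RU}, while Theorem~\ref{opthm} and \cite{Rua} give the result of \cite{RS} on $B_r(G)$.
\end{remark}

\begin{remark}
Subhomogeneity cannot be dropped from (i). For $0<q<1$, the quantum group $SU_q(2)$ is amenable and co-amenable, but its scaling group is non-trivial, so its measure algebra is not Connes-amenable. Nor can $M(\G)$ be replaced by $M^u(\G)$ in Theorem~\ref{opthm}: the algebra $B(\mathbb F_2)$ is operator Connes-amenable, whereas $A(\mathbb F_2)$ is not operator amenable.
\end{remark}

We have not settled the operator space analogue of (iii) $\Rightarrow$ (ii), that is, whether an operator Connes-amenable $M(\G)$ always has a normal, virtual diagonal in the category of operator spaces.

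\end{document}
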